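# A short proof of the Dadarlat–Winter trivialization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dadarlat and Winter proved that a separable unital $C(X)$-algebra $A$ over a finite-dimensional compact space is trivial if all its fibres are isomorphic to one strongly self-absorbing, $K_1$-injective C\*-algebra $D$. We give a short, elementary proof. The surjective homomorphisms $A\to D$ form a completely metrizable space over $X$, and a trivialization is a continuous section of this space. The half flip of $D$ shows that the projection to $X$ is open and provides a way to average points of a fibre. Repeated averaging produces a section.

## 1. Introduction

Homomorphisms are unital $*$-homomorphisms, and sets of homomorphisms carry the point-norm topology. Tensor products are minimal. We write $U_0(B)$ for the identity component of the unitary group $U(B)$, and
$$\ell,r\colon D\to D\otimes D,\qquad \ell(d)=d\otimes1,\quad r(d)=1\otimes d .$$
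A separable unital C\*-algebra $D\ne\mathbb C$ is *strongly self-absorbing* if $\ell$ is approximately unitarily equivalent to an isomorphism [TW]. It is *$K_1$-injective* if $U(D)/U_0(D)\to K_1(D)$ is injective.

A *unital $C(X)$-algebra* is a unital C\*-algebra $A$ with a homomorphism from $C(X)$ into its centre. Its fibre at $x$ is $A_x=A/J_x$, where $J_x$ is the closed ideal generated by the functions vanishing at $x$. Every irreducible representation factors through a fibre, so $\|a\|=\sup_x\|a+J_x\|$.

> **Theorem** (Dadarlat–Winter [DW1]). Let $X$ be a compact metrizable space of finite covering dimension, and let $D$ be strongly self-absorbing and $K_1$-injective. Let $A$ be a separable unital $C(X)$-algebra with $A_x\cong D$ for all $x\in X$. Then $A\cong C(X)\otimes D$ as $C(X)$-algebras.

### Previous work

Dadarlat [D] proved the cases $D=\mathcal O_2$ and $D=\mathcal O_\infty$. The dimension hypothesis cannot be dropped [HRW, Example 4.7]. Winter's later theorem [W] implies that $K_1$-injectivity is automatic. Dadarlat and Pennig [DP] showed that $\operatorname{Aut}(D)$ is contractible. This settles the case where $A$ is locally trivial, but the theorem does not assume local triviality.

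The only proofs of the full theorem that I know are the two in [DW1].

- The first starts from the theorem of Hirshberg, Rørdam and Winter [HRW] that $A\cong A\otimes D$. It proves a relative form of weak semiprojectivity, approximates $A$ by iterated pullbacks, and trivializes those pullbacks.
- The second embeds $X$ in a cube and inducts on the number of coordinates. It patches "approximate local trivializations", which are diagrams of completely positive maps subject to twelve conditions.

Both use completely positive liftings and end with an intertwining argument.

### What is new

The contribution of this paper is the proof. We work with the single space
$$E=\{\text{surjective homomorphisms }A\to D\}$$
and its natural projection $p\colon E\to X$. We check three properties:

1. $E$ is completely metrizable (Lemma 2).
2. $p$ is open (Lemma 3).
3. Two points in a fibre of $p$ are joined in that fibre by a path depending continuously on them (Lemma 4).

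Any such map onto a finite-dimensional compact space has a continuous section (Proposition 5), and a section of $p$ is a trivialization. The proof uses no absorption theorem, no completely positive or approximately multiplicative maps, no pullbacks, no intertwining argument and no induction on dimension.

Only two basic facts about strongly self-absorbing algebras are quoted:

- **(F1)** $\ell$ and $r$ are approximately unitarily equivalent [TW, Proposition 1.5].
- **(F2)** $D$ is simple and nuclear [TW, Theorem 1.6].

We also use three textbook facts. Nuclear C\*-algebras are exact. Unitaries in $U_0$ lift to unitaries along surjections. A $G_\delta$ subset of a complete metric space is completely metrizable.

### Sources of the ideas

The space $E$ is the analogue of the principal bundle of irreducible representations of a homogeneous C\*-algebra, due to Fell and to Tomiyama–Takesaki. Proving triviality by selecting identifications of the fibres goes back, in topology, to Dyer and Hamstrom [DH]. Farah and Vaccaro [FV] recently applied selection theorems to a different problem about $W^*$-bundles.

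Lemma 1 is known, and its proof is a compressed form of the argument in [DW2, §§1–2]. The formula in Lemma 4 comes from the contraction of $\operatorname{Aut}(D)$ in [DP, §2]. Proposition 5 is a special case of Michael's selection theorem [M, Theorem 1.2]. Our direct proof of it combines a compactness lemma from Bourbaki's *General Topology* (Chapter IX, §2) with the iterated averages familiar from Dugundji's work on equiconnected spaces. All of these statements are proved in full below.

## 2. A path from $\ell$ to $r$

This section concerns $D$ alone.

**Lemma 1.**

(a) *For every finite $F\subset D$ and $\varepsilon>0$ there is $w\in U_0(D\otimes D)$ with $\|w\ell(d)w^*-r(d)\|<\varepsilon$ for all $d\in F$.*

(b) *There is a continuous path of homomorphisms $\Phi_t\colon D\to D\otimes D$, $t\in[0,1]$, such that $\Phi_0=\ell$, $\Phi_1=r$, and $\Phi_t$ is an isomorphism for $0<t<1$.*

*Proof.* (a) By (F1) there is an isomorphism $\Psi\colon D\to D\otimes D$ approximately unitarily equivalent to both $\ell$ and $r$. Choose unitaries $u_k$ with
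$$\Psi_k:=\operatorname{Ad}(u_k)\circ\Psi\longrightarrow\ell .$$
The unitary $r(\Psi^{-1}(u_k))$ commutes with $\ell(D)$ and has the same $K_1$-class as $u_k$. Replacing $u_k$ by $r(\Psi^{-1}(u_k))^*u_k$ and using $K_1$-injectivity, we may therefore assume that $u_k\in U_0(D\otimes D)$. Symmetrically, there are $u_k'\in U_0(D\otimes D)$ with $\operatorname{Ad}(u'_k)\circ\Psi\to r$. Take $w=u_k'u_k^*$ with $k$ large.

(b) By symmetry it suffices to find a path of isomorphisms, indexed by $[0,\infty)$, that starts at $\Psi$ and converges to $\ell$. Take $u_0=1$ and put $v_k=u_{k+1}u_k^*$. Since $\operatorname{Ad}(v_k)\circ\Psi_k=\Psi_{k+1}$, we have $\|[v_k,\ell(d)]\|\to0$ for every $d\in D$.

It is enough to join $1$ to $v_k$ by unitary paths $z_k(s)$ such that $\max_s\|[z_k(s),\ell(d)]\|\to0$ for every $d$. The paths $\operatorname{Ad}(z_k(s))\circ\Psi_k$ can then be concatenated. By a diagonal argument, we need only fix a finite set $F$ in the unit ball of $D$ and $0<\varepsilon<1$, and find for all large $k$ a path that commutes with $\ell(F)$ up to $4\varepsilon$.

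Take $w$ as in (a) and a unitary path $w_s$ from $w$ to $1$. Place these in the first and third factors of $D\otimes D\otimes D$. Let $y_s$ be any unitary path from $1$ to $v_k$. The path
$$w^*(y_s\otimes1)w\qquad\text{followed by}\qquad w_s^*(v_k\otimes1)w_s$$
joins $1$ to $v_k\otimes1$. Let $d\in F$.

- The first part commutes with $d\otimes1\otimes1$ up to $2\varepsilon$, because $w(d\otimes1\otimes1)w^*$ is within $\varepsilon$ of $1\otimes1\otimes d$.
- So does the second part if $k$ is large. Indeed, $v_k\otimes1$ asymptotically commutes with $D\otimes1\otimes D$, and the elements $w_s(d\otimes1\otimes1)w_s^*$ form a compact subset of that algebra, independent of $k$.

Fix such a $k$ and apply $\mathrm{id}\otimes\Psi_j^{-1}$ to the path. This map sends $d\otimes1\otimes1$ to $\ell(d)$. Since $\Psi_j^{-1}\circ\ell\to\mathrm{id}$, for large $j$ it sends $v_k\otimes1$ to a unitary $v'$ with $\|v'-v_k\|<\varepsilon$. Finish with the arc $v'\exp(s\log(v'^*v_k))$, which stays within $\varepsilon$ of $v'$. ∎

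## 3. The space of surjections

Let $A$ be as in the theorem, and let $E$ be the space of surjective homomorphisms $A\to D$.

Each $\theta\in E$ maps the centre of $A$ into the centre of $D$, which is $\mathbb C1$ by (F2). So there is a unique point $p(\theta)\in X$ with
$$\theta(f)=f(p(\theta))\,1\qquad(f\in C(X)).$$
This formula shows that $p\colon E\to X$ is continuous. Since $A_x\cong D$ is simple, the fibre $E_x=p^{-1}(x)$ consists exactly of the compositions of the quotient map $A\to A_x$ with isomorphisms $A_x\to D$. In particular:

- $p$ is surjective;
- every $\theta\in E_x$ has kernel $J_x$;
- for $\theta,\eta\in E_x$ there is a unique $\alpha\in\operatorname{Aut}(D)$ with $\eta=\alpha\circ\theta$.

**Lemma 2.** *$E$ is completely metrizable.*

*Proof.* Let $(a_i)$ be dense in the unit ball of $A$ and let $(d_j)$ be dense in $D$. The space of all homomorphisms $A\to D$ is complete in the metric $\sum_i2^{-i}\|\theta(a_i)-\eta(a_i)\|$. Homomorphisms have closed range, so $E$ is the intersection of the countably many open sets $\{\theta:\operatorname{dist}(d_j,\theta(A))<1/k\}$. ∎

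**Lemma 3.** *The map $p$ is open.*

*Proof.* Let $\theta\in E_x$, let $F\subset A$ be finite, and let $\varepsilon>0$. We must show that for every $y$ near $x$, some element of $E_y$ is within $\varepsilon$ of $\theta$ on $F$.

Take $w$ from Lemma 1(a) for $\theta(F)$ and $\varepsilon$. Lift it along $\theta\otimes\mathrm{id}$ to a unitary $\tilde w\in A\otimes D$. For $a\in F$ put
$$b_a=\tilde w(a\otimes1)\tilde w^*-1\otimes\theta(a)\in A\otimes D .$$
Then $\|(\theta\otimes\mathrm{id})(b_a)\|<\varepsilon$. As $D$ is exact, the kernel of $\theta\otimes\mathrm{id}$ is $J_x\otimes D$. So $b_a$ is at distance less than $\varepsilon$ from a finite sum of terms $fc\otimes d$, where $c\in A$, $d\in D$, $f\in C(X)$ and $f(x)=0$. For $\eta\in E_y$, the image of such a term under $\eta\otimes\mathrm{id}$ has norm at most $|f(y)|\,\|c\|\,\|d\|$. Hence $x$ has a neighbourhood $V$ such that $\|(\eta\otimes\mathrm{id})(b_a)\|<\varepsilon$ whenever $a\in F$ and $p(\eta)\in V$.

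Given $y\in V$, pick any $\eta\in E_y$ and put $v=(\eta\otimes\mathrm{id})(\tilde w)$. We have shown that
$$\|v\,\ell(\eta(a))\,v^*-r(\theta(a))\|<\varepsilon\qquad(a\in F).$$
These finitely many strict inequalities persist when $\ell$ and $r$ are replaced by the isomorphisms $\Phi_t$ and $\Phi_{1-t}$, for some small $t>0$. Then
$$\Phi_{1-t}^{-1}\circ\operatorname{Ad}(v)\circ\Phi_t\circ\eta$$
lies in $E_y$ and is within $\varepsilon$ of $\theta$ on $F$. ∎

A *connecting map* for a map $p\colon E\to X$ is a continuous map
$$\lambda\colon\{(e,e')\in E\times E:p(e)=p(e')\}\times[0,1]\to E$$
such that $\lambda(e,e',t)$ lies in the same fibre as $e$ and $e'$, and
$$\lambda(e,e',0)=e,\qquad\lambda(e,e',1)=e',\qquad\lambda(e,e,t)=e .$$

**Lemma 4.** *The map $p$ has a connecting map.*

*Proof.* For $\theta,\eta\in E_x$ write $\eta=\alpha\circ\theta$ with $\alpha\in\operatorname{Aut}(D)$. Define $\lambda(\theta,\eta,t)$ by the equation
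$$\Phi_t\circ\lambda(\theta,\eta,t)=(\mathrm{id}\otimes\alpha)\circ\Phi_t\circ\theta. \tag{1}$$
Each $\Phi_t$ is injective, so there is at most one solution. For $t=0$ the solution is $\theta$, and for $t=1$ it is $\eta$. For $0<t<1$ it is $\theta$ followed by the automorphism $\Phi_t^{-1}\circ(\mathrm{id}\otimes\alpha)\circ\Phi_t$. So the solution always lies in $E_x$, and it equals $\theta$ when $\eta=\theta$.

To prove continuity, let $(\theta_k,\eta_k,t_k)\to(\theta,\eta,t)$. Denote the corresponding automorphisms by $\alpha_k,\alpha$ and the solutions of (1) by $\mu_k,\mu$. For $a\in A$,
$$\|\alpha_k(\theta(a))-\alpha(\theta(a))\|\le\|\theta(a)-\theta_k(a)\|+\|\eta_k(a)-\eta(a)\|\to0 .$$
As $\theta$ is onto, $\alpha_k\to\alpha$, and so $\mathrm{id}\otimes\alpha_k\to\mathrm{id}\otimes\alpha$. Composition of homomorphisms is jointly continuous, so (1) gives $\Phi_{t_k}(\mu_k(a))\to\Phi_t(\mu(a))$. Also $\Phi_{t_k}(\mu(a))\to\Phi_t(\mu(a))$. Since $\Phi_{t_k}$ is isometric, $\|\mu_k(a)-\mu(a)\|\to0$. ∎

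## 4. Finding a section

This section is pure topology. Recall that $\dim X\le n$ means that every open cover of the compact space $X$ has a finite open refinement in which each point lies in at most $n+1$ sets.

**Proposition 5.** *Let $(E,\rho)$ be a complete metric space and let $X$ be a compact Hausdorff space with $\dim X\le n<\infty$. Every continuous open surjection $p\colon E\to X$ with a connecting map $\lambda$ has a continuous section.*

*Proof.* Write $S_x=S\cap p^{-1}(x)$ for $S\subset E$, and write $B(e,\delta)$ for open balls.

Given a list $(e_1,t_1),\dots,(e_k,t_k)$ of points $e_i$ in one fibre with weights $t_i\in[0,1]$, set
$$m_1=e_1,\qquad m_i=\lambda(m_{i-1},e_i,t_i)\quad(2\le i\le k).$$
Call $m((e_i,t_i)_i):=m_k$ the *average* of the list. For fixed $k$ it is a continuous function of the list. A weight $t_i=1$ makes the earlier entries irrelevant, and a later weight $0$ has no effect. Hence:

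$(*)$ *If some weight is $1$, then deleting entries of weight $0$ does not change the average.*

Let $h(S)$ be the set of averages of lists of at most $n+1$ points of $S$. Note that $S\subset h(S)$. Call $S$ *$\varepsilon$-small* if $\operatorname{diam}h(S)\le\varepsilon$. If all $e_i$ equal $e$, the average is $e$ for all weights. By continuity and compactness of $[0,1]^k$, every point of $E$ therefore has an $\varepsilon$-small open neighbourhood.

**Step 1.** *If $U\subset E$ is open and $p(U)=X$, then $U$ contains a compact set $K$ with $p(K)=X$.*

Put $G_0=U$, and suppose that $G_j$ is open with $p(G_j)=X$. Consider the open balls of radius at most $2^{-j}$ whose closures lie in $G_j$. Their images form an open cover of $X$. Let $G_{j+1}$ be the union of finitely many of these balls whose images cover $X$.

The set $K=\bigcap_{j\ge1}\overline{G_j}\subset U$ is closed and totally bounded, hence compact. Given $x\in X$, choose $e_j\in(G_j)_x$. This sequence is totally bounded, so it has a cluster point, which lies in $K_x$.

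**Step 2.** *If $U\subset E$ is open, $p(U)=X$ and $\varepsilon>0$, then there is an open set $U'\subset E$ such that, for every $x$, the set $U'_x$ is $\varepsilon$-small and meets $h(U_x)$.*

Take $K$ from Step 1. There is $\delta>0$ with the following property.

$(**)$ *Given $k\le n+1$ and $(c_i,t_i)_i\in(K\times[0,1])^k$, a single $\varepsilon$-small open set contains the averages of all lists $(e_i,t_i')_i$ with $\rho(e_i,c_i)<\delta$ and $|t_i'-t_i|<\delta$ for all $i$.*

Indeed, the domain of $m$ is closed in $(E\times[0,1])^k$. So the complements of the sets $m^{-1}(E\setminus W)$, for $W$ open and $\varepsilon$-small, form an open cover of $(E\times[0,1])^k$. By compactness there is $\delta>0$ such that every $\delta$-ball in the maximum metric centred in $(K\times[0,1])^k$ lies in one member of this cover. Take the least of these numbers over $k\le n+1$.

The open sets $p(U\cap B(c,\delta))$, $c\in K$, cover $X$. Choose an open refinement $V_1,\dots,V_N$ in which each point lies in at most $n+1$ sets. For each $i$ choose $c_i\in K$ and a section of $p$,
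$$\tau_i\colon V_i\to U\cap B(c_i,\delta),$$
which **need not be continuous**. Choose continuous functions $f_i\colon X\to[0,1]$ with closed support in $V_i$ and $\max_if_i=1$; for example, divide a partition of unity by its pointwise maximum. Listing indices in increasing order, define
$$\tau(x)=m\big((\tau_i(x),f_i(x))_{i:\,x\in V_i}\big)\in h(U_x).$$

Fix $x$ and let $I=\{i:x\in V_i\}$. For all $y$ near $x$, we have $y\in V_i$ and $|f_i(y)-f_i(x)|<\delta$ when $i\in I$, and $f_i(y)=0$ when $i\notin I$. For such $y$, $(*)$ gives
$$\tau(y)=m\big((\tau_i(y),f_i(y))_{i\in I}\big).$$
By $(**)$, applied to $(c_i,f_i(x))_{i\in I}$, the map $\tau$ sends a neighbourhood of $x$ into one $\varepsilon$-small open set.

By compactness, $X$ is thus covered by finitely many closed sets $C_j$ with $\tau(C_j)\subset W_j$, where each $W_j$ is open and $\varepsilon$-small. Put
$$U'=\bigcap_j\big(W_j\cup p^{-1}(X\setminus C_j)\big).$$
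This set is open and contains every $\tau(x)$. Moreover $U'_x\subset W_j$ whenever $x\in C_j$. This proves Step 2.

**Step 3.** *Passing to the limit.*

The set $U'$ of Step 2 again satisfies $p(U')=X$. So, starting from $U^0=E$, we obtain open sets $U^1,U^2,\dots$ such that $U^k_x$ is $2^{-k}$-small and meets $h(U_x^{k-1})$.

Fix $x$. For $k\ge1$ the sets $h(U^k_x)\subset E_x$ have diameter at most $2^{-k}$, and consecutive ones intersect. Since $E_x$ is complete, they converge to a point $\sigma(x)\in E_x$, and
$$\rho(e,\sigma(x))\le\sum_{j\ge k}2^{-j}=2^{1-k}\qquad\text{for all }e\in U^k_x. \tag{2}$$

To see that $\sigma$ is continuous at $x$, fix $k\ge1$ and $e\in U^k_x$. The set $p(U^k\cap B(e,2^{-k}))$ is an open neighbourhood of $x$. For $y$ in it, choose $e'\in U^k_y$ with $\rho(e,e')<2^{-k}$. Applying (2) at $x$ and at $y$ gives $\rho(\sigma(x),\sigma(y))\le5\cdot2^{-k}$. ∎

Finite dimensionality was used only to bound the length of the lists being averaged. That bound provides the $\varepsilon$-small neighbourhoods and lets us choose $\delta$ before the cover $(V_i)$.

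## 5. Proof of the theorem

By Lemmas 2–4 and Proposition 5, there is a continuous map $x\mapsto\theta_x\in E_x$. Define
$$\Theta\colon A\to C(X,D)=C(X)\otimes D,\qquad\Theta(a)(x)=\theta_x(a).$$
This is a $C(X)$-linear homomorphism. It is isometric, because $\ker\theta_x=J_x$ and $\|a\|=\sup_x\|a+J_x\|$. Its range is therefore a closed $C(X)$-submodule of $C(X,D)$ whose values at each point fill $D$. By a partition of unity, the range is all of $C(X,D)$. ∎
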